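\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\def\GL{\operatorname{GL}}
\def\Spec{\operatorname{Spec}}
\def\sr{\operatorname{sr}}
\def\nul{\operatorname{nul}}
\def\coker{\operatorname{coker}}
\def\e{\varepsilon}
\def\ma{\mathfrak a}
\def\mb{\mathfrak b}
\def\mc{\mathfrak c}
\def\mm{\mathfrak m}
\def\pp{\mathfrak p}
\def\mz{\mathfrak z}
\def\cS{\mathcal S}

\title[Stability and nilpotency]{Stability and nilpotency\\ for linear groups over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Suslin's theorem on unimodular columns and Bak's nilpotency theorem to noncommutative Noetherian rings, where localisation at the centre is not available. Let $R$ be any left Noetherian ring of finite Krull dimension $d$. Then $E(n,R[t_1,\ldots,t_m])$ is transitive on unimodular columns for $n\ge d+4$, whatever $m$ is. If $R$ is an algebra over an infinite field, this holds in Suslin's range $n\ge\max(3,d+2)$. For such algebras we also prove that $K_1(n,R)$ is nilpotent-by-abelian for all $n\ge3$, and establish the corresponding relative commutator formula.
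\end{abstract}

\maketitle

\begin{flushright}
{\it There was the Door to which I found no Key}\\
Omar Khayyam, in FitzGerald's version
\end{flushright}

\section{Introduction}

Below the stable range, much of our knowledge of linear groups over a ring comes from its centre. Quillen \cite{Qu} and Suslin \cite{Su1} patched over maximal ideals, and Bak \cite{Bak} combined localisation with completion. Hazrat, Vavilov and Zhang \cite{HVZ} gave the underlying calculations a relative form. See \cite{yoga} for a survey, and \cite{Ste,Vo} for later developments. These methods need a commutative ring, or a {\it quasi-finite\/} one, that is, a direct limit of module-finite algebras. Here are two of their principal results.

\smallskip
$\bullet$ {\bf Suslin's theorem.} If $R$ is commutative Noetherian of dimension $d$ and $n\ge\max(3,d+2)$, then $E(n,R[t_1,\ldots,t_m])$ is transitive on unimodular columns \cite{Su1}. Module-finite coefficient rings are studied in \cite{Su2}.

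\smallskip
$\bullet$ {\bf Bak's theorem.} If $R$ is quasi-finite over a commutative ring of finite Bass--Serre dimension and $n\ge3$, then $K_1(n,R)=\GL(n,R)/E(n,R)$ is nilpotent-by-abelian \cite{Bak}.

\smallskip
Both statements make sense for noncommutative Noetherian rings, such as enveloping algebras, rings of differential operators, polycyclic group rings and Iwasawa algebras. In this generality Stafford \cite{St2} bounded the stable rank by $d+1$, where $d$ is the Krull dimension in the sense of Gabriel and Rentschler. This gives transitivity for $n\ge d+m+2$, and says nothing about $K_1(n,R)$ for $n\le d+1$. To our knowledge, neither theorem has been extended to this class of rings. We prove the following.

\begin{The}\label{T1}
Let $R$ be a left Noetherian ring of Krull dimension $d<\infty$, and let $A=R[t_1,\ldots,t_m]$. Assume that $n\ge d+4$, or that $R$ is an algebra over an infinite field and $n\ge\max(3,d+2)$. Then $E(n,A)$ is transitive on unimodular columns of height $n$.

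More generally, for every finitely generated projective right $R$-module $P$, the elementary group of $(P\otimes_RA)\oplus A^n$ is transitive on its unimodular elements.
\end{The}

The range $\max(3,d+2)$ cannot be enlarged, as is shown by real spheres and by polynomials over the quaternions \cite{OS}. Theorem~\ref{T1} implies that stably free $A$-modules of rank $\ge d+3$ are free. For regular $R$ it answers Serre's problem in a range independent of $m$, see \S~8.

\begin{The}\label{T2}
Let $R$ be a left Noetherian algebra of Krull dimension $d<\infty$ over an infinite field, and let $n\ge3$. Denote by $S$ the kernel of $\GL(n,R)\to K_1(R)$. Then $E(n,R)$ is normal in $\GL(n,R)$, and for every ideal $\ma\unlhd R$
$$\big[\GL(n,R,\ma),\underbrace{S,\ldots,S}_{2d+2}\big]\le E(n,R,\ma).$$
In particular, $S/E(n,R)$ is nilpotent of class $\le2d+2$, and $K_1(n,R)$ is nilpotent-by-abelian.
\end{The}

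The point of Theorem~\ref{T2} is nilpotency. Normality fails for general rings \cite{Ge}, but Golubchik, Mikhalev and Khlebutin established it for wide classes of noncommutative rings, see \cite{Go} and the references in \cite{yoga}. We include a proof for completeness.

Our method is to show that primes of large PI degree contribute nothing below the stable range, provided the centre is infinite modulo them. This is Theorem~\ref{T3} in \S~7. It is modelled on Stafford's theorem that Weyl algebras have stable rank two \cite{St1}, and it relies on the continuity of normalised ranks, due to Stafford \cite{St3} and Goodearl \cite{Gd}. What remains is a PI ring, and there the trace ring makes patching and the commutator calculus available again. We do not obtain Suslin's exact range, or Theorem~\ref{T2}, without the infinite field.

In \S\S~2,~3 we fix notation and collect known facts. Sections 4--7 contain the general position arguments. Theorem~\ref{T1} is proved in \S~8 and Theorem~\ref{T2} in \S~9. Open problems are listed in \S~10.

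\section{Elementary subgroups}

Rings are associative with 1, and always $n\ge3$. We write ${}^xy=xyx^{-1}$ and $[x,y]={}^xy\cdot y^{-1}$. Multiple commutators are left-normed. We use the identities

\smallskip
(C1) $[x,yz]=[x,y]\cdot{}^y[x,z]$,\qquad (C2) $[xy,z]={}^x[y,z]\cdot[x,z]$.

\smallskip
For $\ma\unlhd A$, the group $E(n,\ma)$ is generated by the transvections $t_{ij}(\xi)$, $\xi\in\ma$. Its normal closure in $E(n,A)$ is $E(n,A,\ma)$, and $\GL(n,A,\ma)$ is the principal congruence subgroup. We omit $n$ for the stable groups.

Let $P$ be a finitely generated projective right $A$-module. Write elements of $P\oplus A^n$ as $u=(u_0,u_1,\ldots,u_n)$, and endomorphisms as block matrices with indices $0,\ldots,n$. The block transvections define groups $E(P,n,A)$, $E(P,n,\ma)$ and $E(P,n,A,\ma)$ in the same way. We keep the letter $P$ after extending scalars. An element $u$ is {\it unimodular\/} if $\rho(u)=1$ for some linear form $\rho$. It is {\it elementary\/} if $u\in E(P,n,A)e_1$. Clearly, $u$ is elementary whenever $n-1$ of the entries $u_1,\ldots,u_n$ generate the unit left ideal.

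\begin{Lem}\label{gen}
The group $E(P,n,A,\ma)$ is generated by the elements $z_{ij}(\xi,\zeta)={}^{t_{ji}(\zeta)}t_{ij}(\xi)$ with $\xi\equiv0\pmod\ma$. Moreover, $E(P,n,A,\ma^2)\le E(P,n,\ma)$.
\end{Lem}

For $P=0$ see \cite{Va2}. The proof only uses the commutator relations and the factorisation of $\xi$ through a third index. This index can be taken in $\{1,\ldots,n\}$, so the proof works for any $P$. The next lemma is due to Suslin and Vaserstein, see \cite{Va2,Bak}.

\begin{Lem}\label{qf}
If $A$ is quasi-finite, then $E(n,A)$ is normal in $\GL(n,A)$ and $[E(n,A),\GL(n,A,\ma)]\le E(n,A,\ma)$.
\end{Lem}

Recall that $\sr(A)\le j$ if any unimodular column of height $>j$ can be shortened by adding left multiples of its last entry to the others. Semilocal rings have stable rank 1. The following facts are in \cite{Bass,Va1}.

\begin{Lem}\label{stab}
One has $[\GL(A),\GL(A,\ma)]\le E(A,\ma)$. If $\sr(A)\le n-1$, then $\GL(n,A)\cap E(A)=E(n,A)$.
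\end{Lem}

The {\it double\/} of $A$ along $\ma$ is $A\ltimes\ma=\{(x,y)\in A\times A\mid x-y\in\ma\}$. Its elementary group consists of the pairs $(g,hg)$ with $g\in E(P,n,A)$ and $h\in E(P,n,A,\ma)$.

\section{Noetherian rings}

From now on $R$ is left Noetherian with centre $Z$, and its left Krull dimension satisfies $\dim R\le d$. The zero ring has dimension $-1$. In \S\S~3--7 modules are finitely generated left modules, unless stated otherwise. Our general reference is \cite{MR}. We need the following facts.

\smallskip
(N1) If $s$ is regular and $R\ne0$, then $\dim R/Rs<\dim R$. Further, $\dim R[t]\le d+1$, and $\sr(R)\le d+1$, see \cite{St2}.

\smallskip
(N2) Monic polynomials form a left Ore set in $R[t]$, and the localisation has dimension $\le d$, see \cite{RSS} or \cite[\S~7.9]{MR}. By iteration, the same holds for the polynomials in $R[t_1,\ldots,t_m]$ with lexicographically leading coefficient 1.

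\smallskip
(N3) If $R$ is semiprime and $Rx+L=R$ for a left ideal $L$, then $x+L$ contains a regular element \cite[Ch.~1]{CH}.

\smallskip
For a prime $\pp$, put $\dim\pp=\dim R/\pp$. Let $Q_\pp$ be the simple Artinian quotient ring of $R/\pp$, and $C_\pp$ its centre. The {\it degree\/} of $\pp$ is $[Q_\pp:C_\pp]^{1/2}\le\infty$. It is at most $N$ exactly when $R/\pp$ satisfies the standard identity of degree $2N$. The {\it normalised rank\/} of a module $M$ is
$$r_\pp(M)=\operatorname{length}(Q_\pp\otimes_RM)/\operatorname{length}(Q_\pp).$$

The {\it patch topology\/} on $\Spec R$ is generated by the Zariski closed sets $V(\ma)$ and their complements. It is compact and Hausdorff. A patch-closed set is covered by finitely many $V(\pp)$ with $\pp$ in that set. Hence {\it it contains only finitely many primes of maximal dimension}. The projection $\Spec R[t_1,\ldots,t_j]\to\Spec R$ is patch-continuous, so it takes patch-closed sets to patch-closed sets. The main theorem of \cite{Gd} reads as follows.

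\begin{Lem}\label{cont}
The real-valued function $\pp\mapsto r_\pp(M)$ is patch-continuous.
\end{Lem}

Let $t$ be a finite set of variables. The primes of $R[t]$ over $\pp$ correspond to the points $x$ of the affine space $\Spec C_\pp[t]$. The quotient ring at $x$ is that of the simple left Noetherian ring $Q_\pp\otimes_{C_\pp}C_\pp(x)$.

\begin{Lem}\label{usc}
For an $R[t]$-module $M$, the rank $r_x(M)$ does not change when $C_\pp(x)$ is replaced by a finitely generated extension. The sets $\{x\in\Spec C_\pp[t]\mid r_x(M)\ge\e\}$ are Zariski closed.
\end{Lem}

\begin{proof}
Over a prime left Noetherian ring, the normalised rank is the only nonnegative function on modules which is additive on exact sequences and equals 1 on the ring. Indeed, such a function vanishes on torsion modules, and some power of any module has a free submodule with torsion quotient. The first claim follows by flatness.

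Let $x'\ne x$ be a specialisation of $x$. Choose a discrete valuation ring $O$ of $C_\pp(x)$ centred at $x'$ and essentially of finite type over $C_\pp$. Let $\pi$ be its uniformiser and $F$ its residue field. For a $Q_\pp\otimes O$-module $X$ put
$$\rho(X)=r_F(X/\pi X)-r_F(\ker\pi|_X).$$
This function is additive and vanishes on modules killed by a power of $\pi$. So it depends only on $X[1/\pi]$ and is nonnegative. By uniqueness, it is the rank of $X[1/\pi]$. Therefore $r_x(M)\le r_{x'}(M)$. Our sets are thus stable under specialisation, and they are patch-closed by Lemma~\ref{cont}.
\end{proof}

Call $\pp$ {\it rich\/} if $Z/(Z\cap\pp)$ is infinite. If $\pp$ is not rich, then no prime in $V(\pp)$ is rich. So the rich primes form a patch-closed set.

We say that {\it almost all\/} $z\in Z$ have a property if the exceptions lie in finitely many cosets of subgroups of infinite index. By B.~H.~Neumann's lemma, such cosets never cover $Z$. Treating one variable at a time, we get the following.

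\smallskip
(N4) Given finitely many rich primes $\pp_i$ and nonzero polynomials $f_i\in C_{\pp_i}[t_1,\ldots,t_j]$, there is $w\in Z^j$ such that $f_i(w)\ne0$ for all $i$.

\smallskip
Finally, we recall trace rings. By Shirshov's theorem, a PI ring integral over its centre is quasi-finite.

\begin{Lem}\label{trace}
Let $R$ be a semiprime PI ring. Its quotient ring $Q$ is obtained by inverting regular central elements. There are a ring $R\le T\le Q$, integral over its centre, and a regular $s\in Z$ such that $sT\le R$. In particular, $T$ is left Noetherian and $\dim T\le\dim R$.
\end{Lem}

\begin{proof}
For prime $R$ the first claim is Posner's theorem, and $T$ is the trace ring. It shares a nonzero ideal with $R$, and every nonzero ideal of $R$ contains a nonzero central element \cite[\S\S~13.6, 13.9]{MR}.

In general, let $\pp_i$ be the minimal primes. The ideal $\bigcap_{j\ne i}\pp_j$ embeds in $R/\pp_i$, so it contains a nonzero central element $c_i$. The element $\sum c_i$ is regular and multiplies $\prod R/\pp_i$ into $R$. Take for $T$ the product of the trace rings of the $R/\pp_i$.
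\end{proof}

\section{Pencils}

We begin with a semicontinuity statement.

\begin{Lem}\label{pencil}
Let $\alpha,\beta:U\to V$ be homomorphisms of modules over a left Noetherian algebra over a field $k$. Let $\cS$ be a Serre subcategory with an additive function $\ell:\cS\to\mathbb Z_{\ge0}$. If $V/\beta(\ker\alpha)\in\cS$, then for all but finitely many $z\in k$
$$\ell\big(\coker(\alpha+z\beta)\big)\le\ell\big(V/(\alpha U+\beta(\ker\alpha))\big).$$
\end{Lem}

\begin{proof}
For $z\ne0$ the image of $\alpha+z\beta$ contains $\beta(\ker\alpha)$. Factor this submodule out of $V$, and then replace $U$ by its image in $V\oplus V$. Now $U,V\in\cS$. Put $K_z=\ker(\alpha+z\beta)$ for the new maps. We must show that $\ell(K_z)\le\ell(K_0)$ with finitely many exceptions.

Let $z_1,\ldots,z_q$ be distinct exceptions. For $v_i\in K_{z_i}$ put $w_j=\sum_iz_i^jv_i$. By Vandermonde, this embeds $\bigoplus K_{z_i}$ in
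$$\{(w_0,\ldots,w_{q-1})\in U^q\mid\alpha w_j+\beta w_{j+1}=0\text{ for }j<q-1\}.$$
Here $w_{j+1}$ determines $w_j$ modulo $K_0$. Hence $q(\ell(K_0)+1)\le\ell(U)+(q-1)\ell(K_0)$, and $q\le\ell(U)$.
\end{proof}

\section{Modules of small rank}

For modules $X\le M$, the {\it support of $X$ in $M$\/} is the set of primes $\pp$ such that the image of $X$ in $M/\pp M$ is faithful over $R/\pp$. It is patch-closed: if $r\notin\pp$ kills this image, then $V(\pp)\setminus V(RrR)$ misses the support. For $X=M$ we speak of the support of $M$. It contains the annihilator of every simple quotient of $M$.

Fix the constants
$$\e=2^{-(d+1)^2},\qquad\kappa=(d+1)/\e,\qquad N(d)=\kappa^2.$$

\begin{Lem}\label{cyclic}
Suppose that $r_\pp(M)<\e$ for all rich $\pp$, and that $M=Rx+Y$ for a submodule $Y$. Then there is $y\in Y$ such that the support of $M/R(x+y)$ contains no rich prime.
\end{Lem}

\begin{proof}
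For a rich $\pp$, let $R^\pp$ be obtained from $R/\pp$ by inverting the nonzero elements of $Z/(Z\cap\pp)$. It is a prime left Noetherian algebra of dimension $\le d$ over an infinite field. An $R/\pp$-module is faithful if and only if its localisation is.

The unfaithful $R^\pp$-modules form a Serre subcategory $\cS_{-1}$, since $R^\pp$ is prime. For $j\ge0$, let $\cS_j$ consist of the modules of finite length in the quotient category by $\cS_{j-1}$. Denote that length by $\ell_j$. Modules of Krull dimension $\le j$ lie in $\cS_j$, so $\cS_d$ contains all modules.

Consider any $Y\le M$ and $x\in M$, without assuming that $M=Rx+Y$. Let $\bar x$ be the image of $x$ in $R^\pp\otimes_RM$, and $\bar Y$ the submodule generated by the image of $Y$. Put
$$\Delta_\pp(x)=\bar Y/(\bar Y\cap R^\pp\bar x).$$
This module is faithful exactly when $\pp$ is in the support of the image of $Y$ in $M/Rx$. Define the {\it level\/} of $x$ as the largest of the numbers $(d+1)\dim\pp+j$, where $\pp$ is rich, $0\le j\le d$ and $\Delta_\pp(x)\notin\cS_{j-1}$. If there is no such pair, the level is $-1$.

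Call a subset $\Omega\subseteq Y$ {\it open\/} if for any $y\in\Omega$ and $y'\in Y$ one has $y+zy'\in\Omega$ for almost all $z\in Z$. Put $\nu_0=(d+1)^2-1$. We prove the following for all triples $(M,Y,x)$, by descending induction on $\nu$.

\smallskip
$(*_\nu)$ {\it If $2^{\nu_0-\nu}r_\pp(M)<1$ for all rich $\pp$, then every nonempty open $\Omega\subseteq Y$ contains a $y$ such that $x+y$ has level $\le\nu$.}

\smallskip
The case $\nu=\nu_0$ is trivial, and the case $\nu=-1$ gives the lemma. Assume $(*_\nu)$, where $\nu=(d+1)e+j$ with $0\le e,j\le d$. Let $M$ satisfy the hypothesis of $(*_{\nu-1})$.

For an element of level $\le\nu$, the sum of the $\ell_j(\Delta_\pp)$ over the rich primes of dimension $e$ is finite, because supports are patch-closed. Choose $x_0\in x+\Omega$ of level $\le\nu$ which minimises this sum. It suffices to show that the sum is zero. Suppose that a prime $\pp_0$ contributes to it.

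Let $L_\pp$ be the annihilator of $\bar x_0$ in $R^\pp$. It is nonzero, since $r_\pp(M)<1$. So $\Delta_\pp(x_0)/L_\pp\Delta_\pp(x_0)$ is unfaithful. It follows that the set
$$\Omega'=\{y\in Y\mid\text{the image of }L_{\pp_0}\bar y\text{ in }\Delta_{\pp_0}(x_0)\text{ has }\ell_j>0\}$$
is nonempty. It is also open, because its complement is the preimage of a vector subspace over the fraction field of $Z/(Z\cap\pp_0)$.

Apply $(*_\nu)$ to the triple $(M\oplus M,\,0\oplus Y,\,(x_0,0))$ and to $\Omega'$. We obtain $y_1\in\Omega'$ such that $(x_0,y_1)$ has level $\le\nu$. The modules attached to this element are
$$\Delta'_\pp=\bar Y/L_\pp\bar y_1.$$
Consider $x_z=x_0+zy_1$ for $z\in Z$. If $z\in\pp$, then $\Delta_\pp(x_z)=\Delta_\pp(x_0)$. Otherwise $\Delta_\pp(x_z)$ is a quotient of $\Delta'_\pp$. So every $x_z$ has level $\le\nu$. Moreover, the primes contributing to its sum lie in a finite set independent of $z$.

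At each prime of this set apply Lemma~\ref{pencil} to
$$U=\{r\in R^\pp\mid r\bar x_0\in\bar Y\},\quad V=\bar Y,\quad\alpha(r)=r\bar x_0,\quad\beta(r)=r\bar y_1.$$
Here $V/\beta(\ker\alpha)=\Delta'_\pp\in\cS_j$ and $\coker(\alpha+z\beta)=\Delta_\pp(x_z)$. Thus for almost all $z$
$$\ell_j\big(\Delta_\pp(x_z)\big)\le\ell_j\big(\Delta_\pp(x_0)/L_\pp\bar y_1\big)\le\ell_j\big(\Delta_\pp(x_0)\big).$$
The last inequality is strict at $\pp_0$. Since $x_z\in x+\Omega$ for almost all $z$, this contradicts the choice of $x_0$.
\end{proof}

\section{Elements of small nullity}

To use Lemma~\ref{cyclic} we need a module whose rank is small at all rich primes at once. We find it by a Bertini type argument. For $B\subseteq\Spec R[t_0,\ldots,t_q]$, denote by $B_\pp$ its fibre over $\pp$. By a {\it point\/} we mean a vector $w=(1,w_1,\ldots,w_q)\in Z^{q+1}$.

\begin{Lem}\label{bertini}
Let $B$ be patch-closed. Suppose that for each rich $\pp$ the fibre $B_\pp$ is a closed cone of codimension $\ge d+1$ containing $0$. Then some point lies outside $B_\pp$ for all rich $\pp$.
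\end{Lem}

\begin{proof}
Let $W=(w^1,\ldots,w^j)$ be a sequence of points. Denote by $\Sigma(W)$ the set of rich $\pp$ such that $\sum\tau_iw^i\in B_\pp$ for some nonzero $\tau$ over an extension of $C_\pp$. It is the projection of a patch-closed subset of $\Spec R[\tau_1,\ldots,\tau_j]$, so it is patch-closed. Write $\dim\Sigma(W)$ for the largest dimension of its members, and $-1$ if it is empty.

Let $j\le d$, and let $\pp\notin\Sigma(W)$ be rich. Then the projection along the span of $W$ is finite on $B_\pp$. Hence $B_\pp^W=B_\pp+\langle W\rangle$ is a proper closed cone. In particular, it does not contain the hyperplane $t_0=1$. One has $\pp\in\Sigma(W,w)$ if and only if $w\in B_\pp^W$.

We prove the following by descending induction on $e=d,\ldots,-1$.

\smallskip
{\it If $j\le e+1$ and $\dim\Sigma(W)\le e$, then there is a point $w$ with $\dim\Sigma(W,w)\le e$. It can be chosen to satisfy any finitely many inequations as in\/ {\rm(N4)}.}

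\smallskip
For $e=d$ this is (N4). Let $e<d$. By induction, choose $w'$ satisfying the given inequations and such that $\dim\Sigma(W,w')\le e+1$. This set has finitely many primes of dimension $e+1$, and none of them is in $\Sigma(W)$. By induction again, choose $w''$ outside $B_\pp^W$ for these primes and such that $\dim\Sigma(W,w',w'')\le e+1$.

Put $w=w'+z(w''-w')$. Then $\Sigma(W,w)\subseteq\Sigma(W,w',w'')$. The latter set has finitely many primes $\pp$ of dimension $e+1$. For each of them, $w'$ or $w''$ lies outside $B_\pp^W$. So for almost all $z$ the point $w$ lies outside all these cones and satisfies the given inequations. This proves the claim.

The lemma is the case where $e=-1$ and $W$ is empty.
\end{proof}

For a square matrix $\Phi$ of size $j$, put $\nul_\pp\Phi=r_\pp(R^j/R^j\Phi)$.

\begin{Lem}\label{small}
Let $Ra+Rc=R$, where $c$ lies in every prime of degree $\le N(d)$. Then there is $\lambda\in R$ such that $\nul_\pp(a+\lambda c)<\e$ for all rich $\pp$.
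\end{Lem}

\begin{proof}
For $\lambda_1,\ldots,\lambda_q\in R$ put $a(t)=t_0a+\sum t_i\lambda_ic$. On $\Spec R[t_0,\ldots,t_q]$ consider the function
$$\delta=\nul\begin{pmatrix}a(t)&a\\0&c\end{pmatrix}-\nul c,$$
and let $B=\{\delta\ge\e\}\cup V(t_0,\ldots,t_q)$. By Lemmas~\ref{cont} and~\ref{usc}, the set $B$ is patch-closed and its fibres are closed cones.

Write $Q_\pp=\operatorname{End}(V)$, where $V$ is a right vector space of dimension $r$ over a division ring $D$ with centre $C=C_\pp$. The map $a$ is injective on $\ker c$. So the spaces $V_1=V/\ker c$ and $V_2=V/a(\ker c)$ have the same dimension. Computing the kernel of the above matrix, we see that $\delta$ is the length of the kernel of the induced map
$$a(t):V_1\to V_2,$$
divided by the length of $V$. At a point over an extension $F$ of $C$, the spaces are first extended to the quotient ring of $D\otimes_CF$. For $t_0=1$ we get $\delta=\nul a(t)$.

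\smallskip
{\it Claim. For each rich $\pp$ there are $\lambda_1,\ldots,\lambda_{d+1}\in R$ such that $B_\pp\cap\{t_0=0\}=\{0\}$.}

\smallskip
If $c\in\pp$, then $V_1=0$ and there is nothing to prove. Otherwise $\pp$ has degree $>\kappa^2$. We first find $y\in\operatorname{End}(V_1)$ with the following property. For every finitely generated extension $F/C$ and every nonzero $f\in F[X]$ of degree $\le d$, the kernel of $f(y)$ has length at most $d/\kappa$ times that of $V$.

\smallskip
$\bullet$ If $r\ge\kappa$, take a diagonal matrix with distinct entries from the infinite field $C$.

\smallskip
$\bullet$ If $D$ has an element $y_0$ transcendental over $C$, take the diagonal matrix with all entries $y_0$. The ring $D\otimes F$ is free on both sides over the domain $C(y_0)\otimes F$. So $f(y_0)$ is regular.

\smallskip
$\bullet$ In the remaining case $D$ is algebraic over $C$ and $[D:C]>\kappa^2$. Then $D$ has a separable element $y_0$ of degree $\ge\kappa$. Otherwise a maximal separable subfield would have degree $<\kappa$. It would be its own centraliser by the Noether--Jacobson theorem, giving $[D:C]<\kappa^2$.

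Again take the diagonal matrix with all entries $y_0$. Over a Galois closure, the primitive idempotents of $C[y_0]$ are Galois conjugate, so they have equal ranks. We may assume that $F$ contains this closure. Since $f(y_0)$ vanishes on at most $d$ of these idempotents, the property holds.

\smallskip
Fix an injection $\theta:V_1\to V$. Choose $\lambda_i'\in Q_\pp$ such that $\lambda_i'c$ induces $\theta y^{i-1}$ on $V_1$, for $1\le i\le d+1$. The left ideal
$$L=\{\sigma\in R/\pp\mid\sigma\lambda'_i\in R/\pp\text{ for all }i\}$$
contains a regular element. Hence $Lv$ spans $V$ over $D$ for each $v\ne0$. Indeed, its span is nonzero and $R$-stable. Regular elements act bijectively on it, so it is $Q_\pp$-stable.

Choose $\sigma\in L$ such that $\sigma\theta:V_1\to V_2$ has maximal rank. Suppose that $v\ne0$ is in its kernel. Then for some $\sigma'\in L$ the vector $\sigma'\theta v$ lies outside its image. By Lemma~\ref{pencil} for $D$-spaces, $(\sigma+z\sigma')\theta$ has larger rank for some $z\in Z$, a contradiction. So $\sigma\theta$ is bijective.

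Let $\lambda_i$ lift $\sigma\lambda_i'$. For $t_0=0$ the map $a(t):V_1\to V_2$ equals $\sigma\theta\sum t_iy^{i-1}$. Thus $\delta\le d/\kappa<\e$ whenever $t\ne0$, and the claim is proved.

\smallskip
A given tuple $\lambda_1,\ldots,\lambda_{d+1}$ fails exactly on the projection of $(B\cap V(t_0))\setminus V(t_0,\ldots,t_{d+1})$. So it works on a patch-open set of primes. By compactness, finitely many tuples serve all rich primes. Let $\lambda_1,\ldots,\lambda_q$ be their concatenation. Then each rich fibre $B_\pp$ meets some $(d+1)$-dimensional linear subspace only in $0$, so it has codimension $\ge d+1$. Take $w$ from Lemma~\ref{bertini} and put $\lambda=\sum w_i\lambda_i$.
\end{proof}

\section{Ideals of stable rank two}

Now we combine the last two sections.

\begin{The}\label{T3}
Let $R$ be a left Noetherian ring with $\dim R\le d$. Let $I$ be an ideal contained in every prime of degree $\le N(d)$. Suppose that $Ra+Rb+Rc=R$ and $a\in1+I$. Then there are $\lambda,\mu\in I$ and an ideal $\mz$ of finite index in $Z$ which kills every simple quotient of
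$$R/\big(R(a+\lambda c)+R(b+\mu c)\big).$$
If $R$ is an algebra over an infinite field, this module is zero.
\end{The}

\begin{proof}
Write $a=1+x$ and $\alpha a+\beta b+\gamma c=1$. Put $c_0=x\gamma c$ and $c_1=x\beta b+c_0$. Then $c_1\in I$ and $(1-x\alpha)a-c_1=1$. By Lemma~\ref{small} there is $a'=a+\lambda'c_1$ such that $M=R/Ra'$ has rank $<\e$ at all rich primes.

The module $M$ is generated by the images of $b$ and $c_0$. By Lemma~\ref{cyclic} there is $b'=b+\mu'c_0$ such that the support of $R/(Ra'+Rb')$ contains no rich prime. Since
$$a'-\lambda'x\beta b'=a+\lambda'(1-x\beta\mu')c_0,$$
this module has the required form. Its support is covered by finitely many $V(\pp_i)$ with $\pp_i$ not rich. Take $\mz=Z\cap\bigcap\pp_i$. Over an infinite field $\mz=Z$, so there are no simple quotients.
\end{proof}

Say that $I$ {\it has stable rank $\le2$\/} if, for all triples as in Theorem~\ref{T3}, some $\lambda,\mu\in I$ make $(a+\lambda c,b+\mu c)$ unimodular. Nilpotent ideals clearly have this property. The following consequence of injective stability holds over any ring.

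\begin{Lem}\label{central}
If $I$ has stable rank $\le2$, then $[\GL(n,R),\GL(n,R,I)]\le E(n,R,I)$. If, moreover, $E(n,R/I)$ is normal in $\GL(n,R/I)$, then $E(n,R)$ is normal in $\GL(n,R)$.
\end{Lem}

\begin{proof}
Let $R_0=\mathbb Z\oplus I$ be obtained by adjoining a unit to $I$. We claim that $\sr(R_0)\le2$. Since $\sr(\mathbb Z)=2$, and $\GL(2,\mathbb Z)$ may be applied to the first two entries, it suffices to shorten triples with $a\in1+I$. The hypothesis gives a shortened pair $(a',b')$ with $a'=1+x$, $x\in I$, and $\alpha a'+\beta b'=1$ in $R$. Then $(1-x\alpha)a'-x\beta b'=1$ in $R_0$, as required.

We have $\GL(R,I)=\GL(R_0,I)$. Each generator $z_{ij}(\xi,\zeta)$ of $E(R,I)$ is conjugate to $z_{12}(\xi,\zeta)$ by a permutation matrix. By Lemma~\ref{stab} these two elements are congruent modulo $E(R_0,I)$. So $E(R,I)=E(n,R,I)E(R_0,I)$. Since $R_0\to\mathbb Z$ splits, Lemma~\ref{stab} also gives $\GL(n,R_0,I)\cap E(R_0,I)=E(n,R_0,I)$. Therefore
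$$[\GL(n,R),\GL(n,R,I)]\le\GL(n,R,I)\cap E(R,I)=E(n,R,I).$$

Under the second assumption, conjugates of elements of $E(n,R)$ lie in $E(n,R)\GL(n,R,I)$. The second factor is central modulo $E(n,R,I)$. So commutators of such conjugates lie in $E(n,R)$. It remains to recall that $E(n,R)$ is perfect.
\end{proof}

\section{Polynomial rings: proof of Theorem 1}

We start with the patching argument of Quillen and Suslin, in the form we need.

\begin{Lem}\label{patch}
Let $\Lambda$ be a PI ring integral over its centre, and $P$ a finitely generated projective right $\Lambda$-module. Let $u(t)\in P[t]\oplus\Lambda[t]^n$ be unimodular, with $u_n$ monic. Then $u(t)\in E(P,n,\Lambda[t])u(0)$.
\end{Lem}

\begin{proof}
Localise at a maximal ideal $\mm$ of the centre, and let $O$ be the resulting central local ring. Write $\rho_1u_1+c+\rho_nu_n=1$, where $c$ comes from the other entries. The elements in this equation lie in $\Lambda'[t]$ for a finite $O$-subalgebra $\Lambda'$. The left ideal $\Lambda'[t]u_n$ contains a monic $f\in O[t]$, and $\Lambda'[t]/(f)$ is semilocal. So $(u_1+\lambda c,u_n)$ is unimodular for some $\lambda$. Hence $u=g(t)e_1$ with $g$ elementary over $\Lambda_s[t]$, for a central $s\notin\mm$.

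The central $z$ such that $u(t+zx)\in E(P,n,\Lambda[t,x])u(t)$ form an ideal $J$. By Lemma~\ref{gen}, $g(t+xy^2)g(t)^{-1}$ is a product of transvections with parameters divisible by $y$. After substituting $y=s^l$ with $l$ large, it lifts to some $h(x)\in E(P,n,\Lambda[t,x])$. We may assume that $h(0)=1$. The difference $h(x)u(t)-u(t+s^{2l}x)$ is divisible by $x$ and killed by a power of $s$. It vanishes once $x$ is multiplied by that power. So $J\not\subseteq\mm$. Thus $1\in J$, and we can put $x=-t$.
\end{proof}

\begin{Lem}\label{PI}
The conclusion of Theorem~\ref{T1} holds when $R$ is a PI ring and $n\ge\max(3,d+2)$.
\end{Lem}

\begin{proof}
{\bf Case 1.} Let $R$ be integral over its centre. We use induction on $m$. The case $m=0$ follows from $\sr(R)\le d+1$. For $m>0$ let $A'$ be the localisation of $A$ from (N2), so that $\dim A'\le d$. Let $\Sigma_j$ be the support of $A'/(A'u_1+\ldots+A'u_j)$.

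Suppose that all primes in $\Sigma_j$ have dimension $\le d-j$. Those of dimension $d-j$ are finite in number. They contract to incomparable primes of $A$ with the same quotient rings. By (N3), an elementary transformation changing only $u_{j+1}$ makes it regular modulo all of them. In a prime PI ring, a regular element has a nonzero central left multiple. So these primes do not lie in $\Sigma_{j+1}\subseteq\Sigma_j$.

After $d+1$ steps $\Sigma_{d+1}$ is empty. Hence $Au_1+\ldots+Au_{d+1}$ contains a polynomial $f$ with lexicographically leading coefficient 1. A Nagata change of variables makes $f$ monic in $t_1$. Adding $t_1^lf$ to $u_n$, with $l$ large, we make $u_n$ monic. Now Lemma~\ref{patch} removes $t_1$.

\smallskip
{\bf Case 2.} In general we use induction on $\dim R$. If $u\equiv e_1$ modulo a nilpotent ideal, then $u_1$ is a unit. Since elementary transformations lift, we may assume that $R$ is semiprime. Take $T$ and $s$ from Lemma~\ref{trace}, and let $\mc=sT$, a common ideal of $R$ and $T$. By induction we may assume that $u\equiv e_1$ modulo $\mc^2$.

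If $\rho(u)=1$, then the form $e_1^*-(u_1-1)\rho$ is congruent to $e_1^*$ and takes the value 1 on $u$. So $(e_1,u)$ is unimodular over $(T\ltimes\mc^2)[t]$, where $t=(t_1,\ldots,t_m)$. Case 1 applies to this double. With Lemma~\ref{gen} it gives
$$u\in E(P,n,T[t],\mc^2[t])e_1\subseteq E(P,n,\mc[t])e_1\subseteq E(P,n,A)e_1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $I$ be the intersection of the primes of $R$ of degree $\le N=N(d+m)$. If there are none, $I=R$. The ring $R/I$ is PI. By Lemma~\ref{PI} we may assume that $u\equiv e_1$ modulo $IA$.

A prime of $A$ of degree $\le N$ contracts to a prime of $R$ of degree $\le N$, so it contains $IA$. Write $\rho_1u_1+\rho_2u_2+c=1$, where $c$ comes from the other entries. Apply Theorem~\ref{T3} to $A$, $IA$ and $(u_1,u_2,c)$. After an elementary transformation, every simple quotient of $A/(Au_1+Au_2)$ is killed by an ideal $\mz$ of finite index in the centre of $A$. Over an infinite field this means that $(u_1,u_2)$ is unimodular, and we are done.

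Now let $n\ge d+4$. The ring $A$ is generated by $R$ and its own centre. So $A/\mz A$ is a finitely generated left $R$-module, and $\sr(A/\mz A)\le d+1$. There is a combination $c'$ of $u_1,u_2,u_n$ and of a linear form in $u_0$ such that $(u_3,\ldots,u_{n-1},c')$ is unimodular. This column has height $n-2\ge d+2$. Adding multiples of $c'$, we make $(u_3,\ldots,u_{n-1})$ unimodular modulo $\mz$, without changing $u_1$ and $u_2$. Then $A/(Au_1+\ldots+Au_{n-1})$ has no simple quotient. So it is zero, and $u$ is elementary.
\end{proof}

\begin{Cor}
Under the assumptions of Theorem~\ref{T1} the following holds.

\smallskip
{\rm(1)} $\GL(n,A)=E(n,A)\GL(n-1,A)$.

\smallskip
{\rm(2)} If $X\oplus A^j\cong(P\otimes_RA)\oplus A^{n-1+j}$, then $X\cong(P\otimes_RA)\oplus A^{n-1}$.

\smallskip
{\rm(3)} Let $R$ be left regular, and $X$ a finitely generated projective right $A$-module. If $X\otimes_AR$ has a free summand of rank $n-1$, then $X$ is extended from $R$.
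\end{Cor}

\begin{proof}
Claim (1) is immediate. For (2), cancel one copy of $A$ at a time. In (3), Grothendieck's theorem $K_0(A)=K_0(R)$ shows that $X$ is stably isomorphic to the module extended from $X\otimes_AR$, see \cite{Bass}. Now apply (2).
\end{proof}

\section{Nilpotency of $K_1$: proof of Theorem 2}

For PI rings, a simple case of the commutator calculus of \cite{Bak,HVZ} can be carried out in the trace ring.

\begin{Lem}\label{calc}
Let $R$ be a semiprime PI ring with quotient ring $Q$, and let $g\in E(n,Q)$. Then there is a regular $s'\in Z$ such that $[g,\GL(n,R,s'R)]\subseteq E(n,R)$.
\end{Lem}

\begin{proof}
Take $T$ and $s$ from Lemma~\ref{trace}. Replacing $s$ by a multiple, assume that $g\in E(n,T_s)$. We claim that for each $p$ there is $q\ge p$ such that
$$[g,\GL(n,T,s^qT)]\subseteq E(n,T,s^pT).$$
By (C2), $[xy,h]=[x,[y,h]]\cdot[y,h]\cdot[x,h]$. So it suffices to treat $g=t_{ij}(\xi/s^l)$.

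Write $g={}^Dt_{ij}(\xi)$, where $D$ is diagonal, with $s^{-l}$ in position $i$ and 1 elsewhere. Let $q=2p+3l$ and $h\in\GL(n,T,s^qT)$. Then $h'=D^{-1}hD$ has level $s^{2p+2l}T$. By Lemmas~\ref{qf} and~\ref{gen}, $[t_{ij}(\xi),h']\in E(n,s^{p+l}T)$. Conjugating by $D$, we get $[g,h]\in E(n,s^pT)$, which proves the claim.

Finally, take $p=2$ and note that $E(n,T,s^2T)\le E(n,sT)\le E(n,R)$.
\end{proof}

\begin{Lem}\label{normal}
If $R$ is a PI ring, then $E(n,R)$ is normal in $\GL(n,R)$.
\end{Lem}

\begin{proof}
We use induction on $\dim R$. By Lemma~\ref{central} we may assume that $R$ is semiprime. Let $x,y$ be conjugates of elements of $E(n,R)$. Since $E(n,R)$ is perfect, it suffices to show that $[x,y]\in E(n,R)$.

By induction, $x\in E(n,R)\GL(n,R,s^2T)$. So $x$ normalises $E(n,R)$, by Lemmas~\ref{qf} and~\ref{gen}. Also $x\in E(n,Q)$. Choose $s'$ for $x$ as in Lemma~\ref{calc}. By induction, $y=fh$ with $f\in E(n,R)$ and $h\in\GL(n,R,s'R)$. Then $[x,y]=[x,f]\cdot{}^f[x,h]\in E(n,R)$.
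\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $I$ be the intersection of the primes of degree $\le N(d)$. The ring $R/I$ is semiprime PI, and $I$ has stable rank $\le2$ by Theorem~\ref{T3}. So $E(n,R)$ is normal, by Lemmas~\ref{normal} and~\ref{central}.

Put $G_0=\GL(n,R)$ and $G_{i+1}=[G_i,S]$. We show by induction on $j$ that {\it $G_{2j}$ maps into $E(n,R/\mc)$ for every ideal $\mc\supseteq I$ with $\dim R/\mc<j$.} For $j=0$ this is trivial. Assume it for $j$. Let $\mc\supseteq I$ satisfy $\dim R/\mc\le j$, and let $\mb$ be the prime radical of $\mc$.

Take $g\in S$ and $h\in G_{2j}$, and work over $R/\mb$. By Lemma~\ref{stab}, $g$ is elementary over the semisimple quotient ring. Choose $s'$ as in Lemma~\ref{calc}. The quotient of $R/\mb$ by $s'$ has dimension $<j$. So $h=fh'$, where $f$ is elementary and $h'\equiv1\pmod{s'}$. By (C1) and normality, $[g,h]$ is elementary. Thus $G_{2j+1}$ maps into $E(n,R/\mb)$. The ideal $\mb/\mc$ is nilpotent. By Lemma~\ref{central} and (C1), $G_{2j+2}$ maps into $E(n,R/\mc)$. This completes the induction.

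For $j=d$ and $\mc=\mb=I$, the last paragraph gives $G_{2d+1}\le E(n,R)\GL(n,R,I)$. By Lemma~\ref{central}, $G_{2d+2}\le E(n,R)$.

Finally, $R\ltimes\ma$ is a left Noetherian algebra of dimension $\le d$, so the same inclusion holds over it. Embed $\GL(n,R,\ma)$ by $h\mapsto(1,h)$, and embed $S$ diagonally. Every element $h$ of the multiple commutator in Theorem~\ref{T2} then satisfies $(1,h)\in E(n,R\ltimes\ma)$. This means that $h\in E(n,R,\ma)$. The last assertion follows, since $\GL(n,R)/S$ embeds in the abelian group $K_1(R)$.
\end{proof}

\section{Where next?}

Our pencils have central parameters, so they do not act at primes where the image of the centre is finite. In Theorem~\ref{T1} this costs two entries of the column. In Theorem~\ref{T2} we had to exclude such primes.

\begin{prob}
Does Theorem~\ref{T1} hold for $n\ge\max(3,d+2)$ over every left Noetherian ring? Does Theorem~\ref{T2} hold without the infinite field?
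\end{prob}

The corollary in \S~8 gives only surjective stability for $K_1$. To get injectivity by our method, one would need surjective stability for $K_2$ of polynomial rings over PI rings.

\begin{prob}
Prove that $K_1(n,R[t_1,\ldots,t_m])\to K_1(R[t_1,\ldots,t_m])$ is injective in a range depending only on $\dim R$.
\end{prob}

In Theorem~\ref{T2} only one factor is relative. The next problem is a noncommutative counterpart of \cite[Problem~8]{HVZ}.

\begin{prob}
Establish the general multiple commutator formula, with all factors relative, for linear and unitary groups over Noetherian algebras.
\end{prob}

\end{document}
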